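\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat\Sigma}

\title{Covariance estimation with the optimal accuracy in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
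We construct a covariance estimator whose error in each direction $u$ is governed by an explicit local dimension $D(u)$. The random vector only has to satisfy an $L_4$--$L_2$ norm equivalence, the sample size is arbitrary, and the data may be adversarially corrupted. The bound implies the direction dependent bound of Abdalla and Mendelson and can be smaller by a power of the sample size, even in the direction of largest variance. We also prove a matching lower bound for every covariance matrix and every direction. It applies to all error bounds that are rotation invariant and stable under constant-factor changes of the (regularized) covariance.
\end{abstract}

\section{Introduction}
This article is concerned with how well a single matrix can estimate the variances of all the one-dimensional marginals of a random vector. The benchmark comes from dimension one. If $x$ is a centred random variable and $\|x\|_{L_4}\le\kappa\|x\|_{L_2}$, then from $N$ independent copies of $x$ the median of means recovers $\E x^2$, with probability $1-\delta$, up to an error of order
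\begin{equation}\label{eq:onedim}
\kappa^2\,\E x^2\sqrt{\frac{\log(2/\delta)}{N}}.
\end{equation}
The dependence on $N$ and $\delta$ cannot be improved even for gaussian variables; see \cite{LMsurvey}.

Now let $X$ be a centred random vector in $\R^d$ with covariance matrix $\Sigma$. Denote the eigenvalues of $\Sigma$ by $\lambda_1\ge\dots\ge\lambda_d$, let $v_1,\dots,v_d$ be corresponding orthonormal eigenvectors, and put $\sigma^2(u)=\inr{\Sigma u,u}$. We work in the following setting.

\begin{tcolorbox}
\begin{assumption}\label{ass}
The vector $X$ is centred, $\Sigma$ is invertible, and $\|\inr{X,u}\|_{L_4}\le\kappa\,\sigma(u)$ for all $u\in\R^d$. The data $Y_1,\dots,Y_N$ are obtained from independent copies $X_1,\dots,X_N$ of $X$ by changing at most $\eta N$ of them in an arbitrary way.
\end{assumption}
\end{tcolorbox}

\noindent An \emph{estimator} is a measurable function of the data whose values are symmetric matrices. It may depend on $\kappa$, $\delta$ and $\eta$. Throughout,
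\[
n=\log(2/\delta)+\eta N .
\]

In the operator norm the problem is well understood. Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR} obtained the optimal error, of order $\lambda_1\sqrt{n/N}+\sqrt{\lambda_1\tr(\Sigma)/N}$. This is the error in the worst direction, and in other directions it can be far larger than \eqref{eq:onedim}. Following work of Lugosi and Mendelson on the mean \cite{LMdir}, Abdalla and Mendelson \cite[Question 1.4]{AM} asked how close to \eqref{eq:onedim} one can get in all directions at once.

\begin{tcolorbox}
\begin{Question}\label{qu}
How small can $S(u)$ be, if an estimator $\hS$ is to satisfy
\[
|\inr{(\hS-\Sigma)u,u}|\le C(\kappa)\,\sigma^2(u)\sqrt{\frac nN}+S(u)\qquad\text{for all }u\in S^{d-1}
\]
with probability at least $1-\delta$?
\end{Question}
\end{tcolorbox}

Their main result \cite[Theorem 1.6]{AM} is that for $\eta=0$ one may take
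\begin{equation}\label{eq:AM}
S(u)=C(\kappa)\max\Big\{\sigma(u),\sqrt{\lambda_{\kappa_En}}\Big\}\sqrt{\frac{\sum_{i\ge\kappa_En/2}\lambda_i}{N}} .
\end{equation}
The proof assumes \cite[Remark 3.1]{AM} that
\begin{equation}\label{eq:AMN}
N\ge\widetilde\kappa\max\Big\{n,\ \lambda_{\kappa_0n}^{-1}\sum_{i\ge\kappa_0n}\lambda_i\Big\},
\end{equation}
where $\kappa_E\le\kappa_0$ are constants and $\widetilde\kappa$ is large in terms of $\kappa$. To our knowledge \eqref{eq:AM} is the best known answer.

Several other results are close in spirit. Giulini \cite{Giulini} proved direction dependent bounds in which $\tr(\Sigma)/\sigma^2(u)$ plays the part of the dimension. Ostrovskii and Rudi \cite{OsRu} estimate $\Sigma$ relative to $\Sigma+tI$ for a prescribed $t$, up to logarithmic factors. Kereta and Klock \cite{KK} study the sample covariance of a subgaussian vector along a prescribed subspace. The chaining estimator of Bartl and Mendelson \cite{BM} handles a prescribed set of directions, provided that $\sigma(\cdot)$ is known up to a constant factor. The recent extension of \cite{OR} to tensors \cite{ORT} concerns the operator norm.

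\vskip0.3cm
In \eqref{eq:AM} every direction is charged for the whole tail of the spectrum. We show that this is unnecessary, and identify what each direction has to pay. Let $m$ be the largest power of $2$ that does not exceed $\max\{1,2^{-22}\kappa^{-4}N\}$, so that $m$ is proportional to $N$, and put $m'=\min\{m,d\}$. For a positive semi-definite matrix $B$ set
\[
\tau(B)=\frac1m\sum_{i>m}\lambda_i(B),\qquad M(B)=B+\tau(B)I .
\]
Write $\tau=\tau(\Sigma)$, $M=M(\Sigma)$, $\mu_i=\lambda_i+\tau$ and $\sigma_*^2(u)=\inr{Mu,u}$. If $d\le m$ then $\tau=0$, $M=\Sigma$ and $\sigma_*=\sigma$. In general $\tau\le C(\kappa)\tr(\Sigma)/N$.

\begin{definition}\label{def:D}
Let $\F$ be the class of non-decreasing functions $f:(0,\infty)\to(0,\infty)$ for which $f(s)/s^2$ is non-increasing. The \emph{local dimension} of $u\in S^{d-1}$ is
\[
D(u)=\inf_{f\in\F}\Big(\sum_{\ell\le m'}f(\mu_\ell)\Big)\Big(\sum_{i\le d}\frac{p_i}{f(\mu_i)}\Big),
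\qquad\text{where}\quad p_i=\frac{\mu_i\inr{u,v_i}^2}{\sigma_*^2(u)} .
\]
\end{definition}

\noindent The numbers $p_i$ sum to $1$ and describe how the variance of $u$ is spread over the spectrum.

\begin{tcolorbox}
\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ with the following property. For all $N$, $\kappa\ge1$, $\delta\in(0,1)$ and $\eta\in[0,1]$ there is a positive semi-definite estimator $\hS$ such that, under Assumption \ref{ass}, with probability at least $1-\delta$, for every $u\in S^{d-1}$,
\begin{equation}\label{eq:main}
|\inr{(\hS-\Sigma)u,u}|\le C\kappa^2\sigma_*^2(u)\sqrt{\frac{\min\{n,N\}+D(u)}{N}} .
\end{equation}
\end{theorem}
\end{tcolorbox}

Each choice of $f$ gives an explicit bound. Here are the simplest ones.

\begin{proposition}\label{prop:D}
For every $u\in S^{d-1}$:
\begin{enumerate}
\item $\max\{1,\,m\tau^2/\sigma_*^4(u)\}\le D(u)\le m'$.
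\item $D(u)\le2\sum_{\ell\le m'}\min\{1,\mu_\ell/\sigma_*^2(u)\}$.
\item If $u\in{\rm span}(v_1,\dots,v_k)$ then $D(u)\le\sum_{\ell\le m'}\min\{1,\mu_\ell/\mu_k\}^2$, with equality for $u=v_k$.
\end{enumerate}
\end{proposition}

If $n>m$, the estimator $0$ satisfies Question \ref{qu} with $S=0$. If $n\le m$, part (1) gives $\tau\sqrt n\le\sigma_*^2(u)\sqrt{D(u)}$, so Theorem \ref{thm:main} answers the question with
\[
S(u)=C\kappa^2\sigma_*^2(u)\sqrt{D(u)/N}.
\]

\begin{corollary}\label{cor}
Let $n\le m$ and set $T_r=\sum_{i>r}\lambda_i$. On the event of Theorem \ref{thm:main}, for every integer $0\le r\le m$ and every $u\in S^{d-1}$,
\begin{equation}\label{eq:cor1}
|\inr{(\hS-\Sigma)u,u}|\le C(\kappa)\left(\sigma^2(u)\sqrt{\frac{n+r}{N}}+\sigma(u)\sqrt{\frac{T_r}{N}}+\frac{T_r}{N}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:cor2}
|\inr{(\hS-\Sigma)v_1,v_1}|\le C(\kappa)\left(\lambda_1\sqrt{\frac nN}+\frac{\|\Sigma\|_{HS}}{\sqrt N}+\tau\right).
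\end{equation}
\end{corollary}

With $r=0$, \eqref{eq:cor1} gives the optimal operator norm bound when $N\ge\tr(\Sigma)/\lambda_1$. With $r=\kappa_0n$ it gives \eqref{eq:AM}, because under \eqref{eq:AMN} one has $r\le m$ and $T_r/N\le\sqrt{\lambda_rT_r/N}$. Inequality \eqref{eq:cor2} shows a new effect: in the leading direction the Hilbert--Schmidt norm replaces $\sqrt{\lambda_1\tr(\Sigma)}$.

To see the size of the gain, let $d=m$, $\eta=0$, $1\le n\ll d$, and $\lambda_i=i^{-a}$ for a fixed $a\in(1/2,1)$. By Proposition \ref{prop:D}, $D(u)\le C(a)k$ on ${\rm span}(v_1,\dots,v_k)$. Hence $\hS$ attains the one-dimensional rate \eqref{eq:onedim} on the entire span of the top $n$ eigenvectors. On that subspace \eqref{eq:AM} exceeds the one-dimensional rate by a factor of order at least $\sqrt{N^{1-a}/n}$. For $u=v_k$ with $k\ge n$, our bound is of order $k^{1/2-a}/\sqrt N$, while \eqref{eq:AM} is of order $n^{-a/2}N^{(1-a)/2}/\sqrt N$.

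\vskip0.3cm
The lower bounds proved in \cite[Section 2]{AM} concern an error term that is constant in $u$, or the worst of the directions $u+v$ with $v$ in a subspace of small codimension. They do not exclude a gain in individual directions. Our second result does exclude any further gain. Some condition on the error bound is needed for that, since one prescribed direction can always be estimated at the rate \eqref{eq:onedim}.

\begin{definition}\label{def:reg}
A non-negative function $S(\Sigma,u)$ of a positive definite matrix and a unit vector is \emph{$L$-regular} if
\begin{enumerate}
\item $S(V\Sigma V^T,Vu)=S(\Sigma,u)$ for every orthogonal matrix $V$;
\item $S(\Sigma',u)\le L\,S(\Sigma,u)$ whenever $\frac18M(\Sigma)\preceq M(\Sigma')\preceq8M(\Sigma)$.
\end{enumerate}
\end{definition}

\begin{tcolorbox}
\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $\delta\le1/8$, $\eta=0$, and let $S$ be $L$-regular. Suppose that there is an estimator $\hS$ such that, for every positive definite $\Sigma$ and $X\sim\mathcal N(0,\Sigma)$,
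\[
\mathbb P\Big(\forall u\in S^{d-1}:\ |\inr{(\hS-\Sigma)u,u}|\le S(\Sigma,u)\Big)\ge1-\delta .
\]
Then for every positive definite $\Sigma$ and every $u\in S^{d-1}$,
\[
S(\Sigma,u)\ge\frac cL\,\sigma_*^2(u)\sqrt{\frac{\min\{n,N\}+D(u)}{N}} .
\]
\end{theorem}
\end{tcolorbox}

The right-hand side of \eqref{eq:main} is itself $2^{11}$-regular (Lemma \ref{lem:reg}). Thus, for $\eta=0$ and up to constants, it is the pointwise smallest regular error bound, and gaussian data do not allow a better one.

\begin{remark}
When $d\le m$, condition (2) in Definition \ref{def:reg} is simply stability under constant-factor changes of $\Sigma$, and the bounds quoted above are regular. When $d>m$ it also requires that $S$ does not distinguish between variances below $\tau$; we make no optimality claim for bounds that do. The contribution $\sqrt\eta$ of the corruption is necessary already for $d=1$; see \cite{AZ,ORT}. Like the estimators in \cite{AM,AZ,OR}, ours is not known to be computable efficiently.
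\end{remark}

We end with notation. We write $A\preceq B$ if $B-A$ is positive semi-definite, and $\lambda_i(B)$ for the $i$-th largest eigenvalue of $B$, with $\lambda_i(B)=0$ for $i>d$. The Euclidean norm is $|\cdot|$, the operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$, and $\KL$ is the Kullback--Leibler divergence. The letters $c,C$ denote positive absolute constants that may change from line to line, and $C(\kappa)$ depends only on $\kappa$.

Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}. In Section \ref{sec:mom} we study the median of means on one ellipsoid. In Section \ref{sec:scales} we construct $\hS$ and bound its error relative to $M+t^2M^{-1}$, for all $t\ge0$ at once. The use of these matrices, in place of $\Sigma+tI$, is what produces the squares in Proposition \ref{prop:D}(3). In Section \ref{sec:dir} we decompose an arbitrary direction along this family and complete the proofs.

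\section{Lower Bounds}\label{sec:lower}
Fix $\Sigma$ and $u\in S^{d-1}$, and use coordinates in which $v_i=e_i$, so that $M$ is diagonal. Abbreviate $\sigma_*=\sigma_*(u)$. Call an orthogonal matrix $V$ \emph{mild} if $\frac12M\preceq V^TMV\preceq2M$, and define the seminorm
\[
\Lambda(w)=\sum_{\ell\le m'}\sqrt{\mu_\ell}\,|w_\ell| .
\]
A regular error bound can hardly distinguish $u$ from $Vu$ when $V$ is mild. We first find a mild rotation that spreads $u$ over about $D(u)$ coordinates, and then show that a direction that is spread in this way is hard to estimate.

\subsection{Spreading a Direction}
\begin{lemma}\label{lem:rot}
There is a mild $V$ for which $\Lambda(Vu)\ge\frac1{11}\sigma_*\sqrt{D(u)}$.
\end{lemma}

The second step of the proof constructs an operator that contracts two Hilbert norms at once. Constructions of this kind are familiar from interpolation theory; see \cite{Ameur}.

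\begin{proof}
\textbf{Step 1 - duality.} Put $x=M^{1/2}u$ and $c_{i\ell}=\min\{1,\mu_\ell/\mu_i\}$ for $i\le d$ and $\ell\le m'$. Let $\Pi$ be the set of non-negative arrays $(\pi_{i\ell})$ with $\sum_\ell\pi_{i\ell}=1$ for each $i$, and set
\[
z_\ell(\pi)=\Big(\sum_i\pi_{i\ell}c_{i\ell}^2x_i^2\Big)^{1/2}.
\]
Let $\omega$ range over the probability vectors in $\R^{m'}$ with positive entries. The function $\sum_\ell z_\ell^2(\pi)/\omega_\ell$ is linear in $\pi$ and convex in $\omega$, and $\Pi$ is compact and convex. By the minimax theorem \cite{Sion},
\[
\max_\pi\Big(\sum_\ell z_\ell(\pi)\Big)^2
=\max_\pi\inf_\omega\sum_\ell\frac{z_\ell^2(\pi)}{\omega_\ell}
=\inf_\omega\sum_ix_i^2\max_\ell\frac{c_{i\ell}^2}{\omega_\ell}
=\inf_\omega\sum_i\frac{x_i^2}{f_\omega(\mu_i)},
\]
where $f_\omega(s)=\min_\ell\omega_\ell\max\{1,s/\mu_\ell\}^2$. The function $f_\omega$ belongs to $\F$, and $\sum_\ell f_\omega(\mu_\ell)\le\sum_\ell\omega_\ell=1$. Since $x_i^2=\sigma_*^2p_i$, there is $\pi\in\Pi$ for which the numbers $z_\ell=z_\ell(\pi)$ satisfy
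\begin{equation}\label{eq:z}
\sum_{\ell\le m'}z_\ell\ge\sigma_*\sqrt{D(u)} .
\end{equation}

\noindent\textbf{Step 2 - a contraction.} Define a $d\times d$ matrix by $A_{\ell i}=\pi_{i\ell}c_{i\ell}^2x_i/z_\ell$, with the $\ell$-th row equal to zero if $\ell>m'$ or $z_\ell=0$. Then $(Ax)_\ell=z_\ell$ for $\ell\le m'$. By the Cauchy--Schwarz inequality, for $\xi\in\R^d$ and $\ell\le m'$,
\[
(A\xi)_\ell^2\le\sum_i\pi_{i\ell}c_{i\ell}^2\xi_i^2,\qquad
(M^{-1}AM\xi)_\ell^2\le\sum_i\pi_{i\ell}c_{i\ell}^2\frac{\mu_i^2}{\mu_\ell^2}\xi_i^2 .
\]
Both $c_{i\ell}$ and $c_{i\ell}\mu_i/\mu_\ell$ are at most $1$. Summing over $\ell$ gives $\|A\|\le1$ and $\|M^{-1}AM\|\le1$. In terms of the submultiplicative norm $\|K\|_M=\|M^{1/2}KM^{-1/2}\|$, the matrix $K=M^{-1/2}AM^{1/2}$ therefore satisfies $\|K\|_M\le1$ and $\|K^T\|_M\le1$.

\vskip0.2cm
\noindent\textbf{Step 3 - a rotation.} Let $E$ be a diagonal matrix with independent symmetric signs $\eps_i$ on its diagonal, and set $W=(EK-K^TE)/10$. Then $W^T=-W$, $\|W\|_M\le1/5$ and
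\[
10\,M^{1/2}Wu=EAx-MA^TM^{-1}Ex .
\]
The $\ell$-th coordinate of this vector is linear in the signs, and for $\ell\le m'$ the coefficient of $\eps_\ell$ in it is $z_\ell-A_{\ell\ell}x_\ell$. Its expected absolute value is thus at least $z_\ell-|x_\ell|$. Hence we may fix signs for which
\begin{equation}\label{eq:W}
10\Lambda(Wu)+\Lambda(u)\ge\sum_{\ell\le m'}z_\ell .
\end{equation}
Define $R=(I+W^2)^{1/2}$ by the binomial series. The matrix $R$ is symmetric, commutes with $W$, and satisfies $\|R\|_M\le1+1/24$. For $V_\pm=R\pm W$ we have $V_+^T=V_-$ and $V_+V_-=R^2-W^2=I$. So $V_+$ and $V_-$ are orthogonal and inverse to each other. As $\|V_\pm\|_M\le\sqrt2$, both are mild. Finally $W=(V_+-V_-)/2$, and by \eqref{eq:z} and \eqref{eq:W} one of $I,V_+,V_-$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Set $s=L\,S(\Sigma,u)$. Given an orthogonal projection $P$ of rank at most $m$ and a symmetric matrix $H$ with $\|H\|\le1/4$, let
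\[
\Sigma_P=\Sigma+\tau P,\qquad\Sigma_{P,H}=\Sigma_P^{1/2}(I+H)\Sigma_P^{1/2}.
\]
Adding $\tau P$ does not decrease any eigenvalue, and it increases their sum by at most $m\tau$. Therefore $\tau\le\tau(\Sigma_P)\le2\tau$ and $M\preceq M(\Sigma_P)\preceq3M$, and consequently $\frac14M\preceq M(\Sigma_{P,H})\preceq4M$. By regularity, for every mild $V$,
\begin{equation}\label{eq:transfer}
S(\Sigma_{P,H},Vu)=S(V^T\Sigma_{P,H}V,u)\le s .
\end{equation}
We also need that for two such matrices $H,H'$,
\begin{equation}\label{eq:KL}
\KL\big(\mathcal N(0,\Sigma_{P,H})^{\otimes N}\,\big\|\,\mathcal N(0,\Sigma_{P,H'})^{\otimes N}\big)\le N\|H-H'\|_{HS}^2 .
\end{equation}
Indeed, the left-hand side equals $\frac N2\sum_i(\gamma_i-\log(1+\gamma_i))$, where $\gamma_i$ are the eigenvalues of $(I+H')^{-1/2}(H-H')(I+H')^{-1/2}$. We have $\gamma_i\ge-2/5$, so that $\gamma_i-\log(1+\gamma_i)\le\gamma_i^2$, and $\sum_i\gamma_i^2\le\frac{16}9\|H-H'\|_{HS}^2$.

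\vskip0.2cm
\noindent\textbf{The confidence term.} Take $P=uu^T$, the unit vector $\zeta=\Sigma_P^{1/2}u/\sigma_*$, and $\beta>0$ with $\beta^2=\min\{1/16,\log(1/(4\delta))/(2N)\}$. The choices $H=0$ and $H=\beta\zeta\zeta^T$ give the direction $u$ the variances $\sigma_*^2$ and $(1+\beta)\sigma_*^2$. If $s<\beta\sigma_*^2/2$, then by \eqref{eq:transfer} with $V=I$ the estimator yields a test between them with both error probabilities at most $\delta$. The sum of the error probabilities of any test is at least $\frac12e^{-\KL}$ (the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy}). By \eqref{eq:KL} we would get $2\delta\ge\frac12e^{-N\beta^2}\ge\sqrt\delta$, which is false. Since $\log(1/(4\delta))\ge n/4$ for $\delta\le1/8$,
\begin{equation}\label{eq:conf}
s\ge c\,\sigma_*^2\sqrt{\frac{\min\{n,N\}}{N}}\ge\frac{c\,\sigma_*^2}{\sqrt N}.
\end{equation}

\noindent\textbf{The dimension term.} We use Assouad's method \cite{Tsy}. Let $V$ be as in Lemma \ref{lem:rot}, $w=Vu$ and $y=M^{1/2}w$, so that $\sigma_*^2/2\le|y|^2\le2\sigma_*^2$. Arrange the indices $1,\dots,m'$ in decreasing order of $|y_\ell|$, and let $J$ consist of those in even positions. Let $a$ be the vector obtained from $w$ by setting the coordinates in $J$ to zero. Then
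\begin{equation}\label{eq:split}
\alpha^2:=\inr{Ma,a}\ge\frac{|y|^2}2\ge\frac{\sigma_*^2}4,\qquad
\Lambda_J:=\sum_{\ell\in J}|y_\ell|\ge\frac{\Lambda(w)-\sqrt2\sigma_*}2 .
\end{equation}
We claim that
\begin{equation}\label{eq:assouad}
s\ge\gamma\alpha\Lambda_J/2,\qquad\text{where }\gamma=1/(8\sqrt N).
\end{equation}
We may assume that $\Lambda_J>0$. Let $P$ be the projection onto the span of $a$ and $(e_\ell)_{\ell\in J}$; its rank is at most $\lfloor m/2\rfloor+1\le m$. Then $\Sigma_Pe_\ell=\mu_\ell e_\ell$ for $\ell\in J$, and $\zeta=\Sigma_P^{1/2}a/\alpha$ is a unit vector orthogonal to these $e_\ell$. For $\theta\in\{-\gamma,\gamma\}^J$, viewed as a vector in $\R^d$, put
\[
H_\theta=\zeta\theta^T+\theta\zeta^T,\qquad\Sigma_\theta=\Sigma_{P,H_\theta}.
\]
Since $m\le N$, we have $\|H_\theta\|=|\theta|\le1/8$. Also $\inr{\Sigma_\theta a,e_\ell}=\alpha\sqrt{\mu_\ell}\,\theta_\ell$ for $\ell\in J$, so we set $\widehat\theta_\ell=\inr{\hS a,e_\ell}/(\alpha\sqrt{\mu_\ell})$.

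Let $b=\sum_{\ell\in J}\eps_\ell w_\ell e_\ell$, where $\eps_\ell$ are arbitrary signs. Each of the vectors $a\pm b$ equals $EVu$ for a diagonal sign matrix $E$, and $EV$ is mild. By \eqref{eq:transfer} and polarization, with probability at least $1-\delta$ under $\Sigma_\theta$ we have $|\inr{(\hS-\Sigma_\theta)a,b}|\le s/2$ for all choices of signs simultaneously. Choosing the best signs, on that event
\begin{equation}\label{eq:hamming}
\alpha\sum_{\ell\in J}|y_\ell|\,|\widehat\theta_\ell-\theta_\ell|\le s/2 .
\end{equation}
Now draw $\theta$ uniformly, and consider the $[0,1]$-valued variable
\[
Z=\Lambda_J^{-1}\sum_{\ell\in J}|y_\ell|\,\mathbf 1\{|\widehat\theta_\ell-\theta_\ell|\ge\gamma\}.
\]
If $\theta$ and $\theta'$ differ in one coordinate, the divergence in \eqref{eq:KL} is at most $8N\gamma^2=1/8$. By Pinsker's inequality the two laws of the sample are within total variation distance $1/4$. Hence each indicator in $Z$ has expectation at least $3/8$, and $\E Z\ge3/8$. On the other hand, \eqref{eq:hamming} gives $\E Z\le\delta+s/(2\gamma\alpha\Lambda_J)$. This proves \eqref{eq:assouad}.

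By \eqref{eq:split}, \eqref{eq:assouad} and Lemma \ref{lem:rot},
\[
s\ge\frac{\sigma_*^2}{64\sqrt N}\Big(\frac{\sqrt{D(u)}}{11}-\sqrt2\Big).
\]
Together with \eqref{eq:conf}, this completes the proof. \qed

\section{The Median of Means on an Ellipsoid}\label{sec:mom}
Let $k\le N/32$ be a positive integer. Fix $32k$ disjoint blocks $I_j\subset\{1,\dots,N\}$, each of cardinality $b=\lfloor N/(32k)\rfloor\ge N/(64k)$. For $u\in\R^d$, let $\psi_k(u)$ be the $16k$-th smallest of the numbers $b^{-1}\sum_{i\in I_j}\inr{Y_i,u}^2$. Set
\[
\eps_k=2^9\kappa^2\sqrt{k/N}.
\]

\begin{proposition}\label{prop:mom}
Let $k\ge\eta N$, and let $Q$ be a deterministic matrix with $\Sigma\preceq Q$ and $\tr(\Sigma Q^{-1})\le7k$. With probability at least $1-e^{-k}$,
\[
|\psi_k(u)-\sigma^2(u)|\le\eps_k\inr{Qu,u}\qquad\text{for all }u\in\R^d .
\]
\end{proposition}

Note that $\psi_k$ does not depend on $Q$. The proof uses PAC-Bayesian gaussian smoothing, a method due to Catoni and Giulini \cite{CG,Giulini}. It was applied to counting functions in \cite{OR,ORT} and to medians in \cite{MZ}. We apply it to the number of bad blocks.

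\begin{proof}
By homogeneity it is enough to consider $u$ with $\inr{Qu,u}=1$. Put $r=64\kappa^2/\sqrt b\le\eps_k$ and $Z_j=b^{-1}\sum_{i\in I_j}X_iX_i^T-\Sigma$. For $\theta,\theta'\in\R^d$ let
\[
\mathcal I(\theta,\theta')=|\{j:|\inr{Z_j\theta,\theta'}|>r\}|,\qquad
q(\theta,\theta')=\mathbb P(|\inr{Z_1\theta,\theta'}|>r).
\]
By the inequalities of Chebyshev and Cauchy--Schwarz, and the norm equivalence,
\[
q(\theta,\theta')\le\frac{\kappa^4\sigma^2(\theta)\sigma^2(\theta')}{br^2}=\frac{\sigma^2(\theta)\sigma^2(\theta')}{64^2}.
\]
Let $\Gamma_u$ be the law of two independent $\mathcal N(u,(kQ)^{-1})$ vectors $\theta,\theta'$. Then $\KL(\Gamma_u\|\Gamma_0)=k$. Also $\int\sigma^2(\theta)\,d\Gamma_u=\sigma^2(u)+\tr(\Sigma Q^{-1})/k\le8$, and hence $\int q\,d\Gamma_u\le1/64$.

For fixed $\theta,\theta'$, the variable $\mathcal I$ is binomial with parameters $32k$ and $q$. Thus $h=\mathcal I-64kq$ satisfies $\E e^h\le(1+(e-1)q)^{32k}e^{-64kq}\le1$. By Fubini's theorem and Markov's inequality, $\int e^h\,d\Gamma_0\le e^k$ with probability at least $1-e^{-k}$. On that event the variational inequality $\int h\,d\Gamma_u\le\KL(\Gamma_u\|\Gamma_0)+\log\int e^h\,d\Gamma_0$ shows that for all $u$,
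\[
\int\mathcal I\,d\Gamma_u\le64k\int q\,d\Gamma_u+2k\le3k .
\]

Under $\Gamma_u$, the variable $\inr{Z_j\theta,u}$ is symmetric about $\inr{Z_ju,u}$. Given $\theta$, the variable $\inr{Z_j\theta,\theta'}$ is symmetric about $\inr{Z_j\theta,u}$. Therefore $|\inr{Z_j\theta,\theta'}|\ge|\inr{Z_ju,u}|$ with $\Gamma_u$-probability at least $1/4$, and $\mathcal I(u,u)\le4\int\mathcal I\,d\Gamma_u\le12k$. At most $k$ blocks contain a corrupted point. So at most $13k$ of the $32k$ block averages are at distance more than $r$ from $\sigma^2(u)$, and the claim follows.
\end{proof}

\section{Estimation at Every Spectral Scale}\label{sec:scales}
In this section we assume that $m\ge2$ and $n\le m$. Then $32m\le N$ and $\eps_m\le1/4$. For $t\ge0$ define
\[
Q_t=M+t^2M^{-1},\qquad\rho(t)=\sum_{\ell\le m'}\frac{\mu_\ell^2}{\mu_\ell^2+t^2}.
\]

\begin{theorem}\label{thm:scales}
There is a positive semi-definite estimator $\hS$ such that with probability at least $1-\delta$, for every $t\ge0$,
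\[
\big\|Q_t^{-1/2}(\hS-\Sigma)Q_t^{-1/2}\big\|\le2^{14}\kappa^2\sqrt{\frac{n+\rho(t)}{N}} .
\]
\end{theorem}

The matrices $Q_t$ are unknown. We deal with this by letting each candidate matrix $B$ supply its own error bars. Choosing a minimal matrix from a confidence region is an idea that appears in \cite{Giulini}.

\subsection{Construction of the Estimator}
Let $\mathcal K$ be the set of powers of $2$ (including $1$) that lie in $[n,m]$. Since $n\ge\log2$, its smallest element $k_0$ is at most $2n$. For a positive semi-definite $B$ put $R_m(B)=M(B)$, and for $k\in\mathcal K\setminus\{m\}$ put
\[
s_k(B)=\Big(\frac1m\sum_{\ell=k}^m\big(\lambda_\ell(B)+\tau(B)\big)^2\Big)^{1/2},\qquad
R_k(B)=B+\frac mk\,s_k^2(B)\big(B+s_k(B)I\big)^{-1}.
\]
If $s_k(B)=0$ we set $R_k(B)=B$, which makes $R_k$ continuous. Call $B$ \emph{compatible} with the data if
\begin{equation}\label{eq:compat}
|\psi_k(u)-\inr{Bu,u}|\le\eps_k\inr{R_k(B)u,u}\qquad\text{for all }k\in\mathcal K,\ u\in\R^d .
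\end{equation}

\begin{tcolorbox}
The estimator $\hS$ is a compatible matrix $B$ for which $\tau(B)$ is minimal. If there is no compatible matrix, $\hS=0$.
\end{tcolorbox}

The condition \eqref{eq:compat} is closed in $B$ and the data, and for $k=m$ it gives $3\inr{Bu,u}\le4\psi_m(u)+\tau(B)|u|^2$. So the minimum is attained on a compact set, and a minimizer can be selected measurably.

\begin{lemma}\label{lem:feasible}
With probability at least $1-\delta$, the matrix $\Sigma$ is compatible.
\end{lemma}

\begin{proof}
We check that $\tr(\Sigma R_k(\Sigma)^{-1})\le7k$ for $k\in\mathcal K$. For $k=m$ this is clear: if $\tau=0$ the trace is $d\le m$, and otherwise it is at most $m+\sum_{i>m}\lambda_i/\tau=2m$.

Let $k\le m/2$ and $s=s_k(\Sigma)$. If $s=0$ then the trace is $d<k$. Assume that $s>0$. From the definition of $s$,
\begin{equation}\label{eq:s}
\tau\le\lambda_m+\tau\le\sqrt2\,s,\qquad\sum_{i=k}^m\lambda_i^2\le ms^2,\qquad\sum_{i=k}^m\lambda_i\le ms .
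\end{equation}
The $i$-th eigenvalue of $\Sigma$ contributes at most $\min\{1,k\lambda_i(\lambda_i+s)/(ms^2)\}$ to the trace. The indices $i<k$ contribute at most $k$ in total, and by \eqref{eq:s} the indices $k\le i\le m$ contribute at most $2k$. For $i>m$ we have $\lambda_i\le\sqrt2s$, and $\sum_{i>m}\lambda_i=m\tau\le\sqrt2ms$, so these indices contribute at most $(2+\sqrt2)k$. The total is less than $7k$.

Since $R_k(\Sigma)\succeq\Sigma$ and $k\ge n\ge\eta N$, Proposition \ref{prop:mom} applies to $Q=R_k(\Sigma)$. The probability that it fails for some $k\in\mathcal K$ is at most $\sum_{k\in\mathcal K}e^{-k}\le2e^{-n}\le\delta$.
\end{proof}

Set $t_m=0$, and $t_k=\sqrt{m/k}\,s_k(\Sigma)$ for $k\in\mathcal K\setminus\{m\}$. In the second case
\[
t_k^2=\frac1k\sum_{k\le\ell\le m'}\mu_\ell^2,
\]
because $\tau=0$ when $d<m$.

\begin{lemma}\label{lem:compare}
Suppose that $\Sigma$ and $B$ are compatible and that $\tau(B)\le\tau$. Then $R_k(B)\preceq8Q_{t_k}$ for every $k\in\mathcal K$.
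\end{lemma}

\begin{proof}
Put $B'=B+\tau I$. Applying \eqref{eq:compat} with $k=m$ to $B$ and to $\Sigma$,
\[
|\inr{(B'-M)u,u}|=|\inr{(B-\Sigma)u,u}|\le\tfrac14\inr{(B'+M)u,u}.
\]
Hence $\frac12M\preceq B'\preceq2M$. In particular $R_m(B)\preceq B'\preceq2M$, which settles the case $k=m$. It also follows that $\lambda_\ell(B)+\tau(B)\le2(\lambda_\ell+\tau)$ for all $\ell$.

Let $k\le m/2$ and $s=s_k(\Sigma)$. We have just shown that $s_k(B)\le2s$. If $s=0$ then $R_k(B)=B\preceq2M$. Otherwise, note that $x\mapsto x^2/(\lambda+x)$ is increasing on $(0,\infty)$ for each $\lambda\ge0$, and that $2s\ge\tau$ by \eqref{eq:s}. Therefore
\[
R_k(B)\preceq B+4t_k^2(B+2sI)^{-1}\preceq B'+4t_k^2(B')^{-1}\preceq2M+8t_k^2M^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:scales}}
Assume that $\Sigma$ is compatible. Then so is $\hS$, and $\tau(\hS)\le\tau$. Lemma \ref{lem:compare} applies to $B=\hS$ and to $B=\Sigma$, and by \eqref{eq:compat},
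\begin{equation}\label{eq:levelk}
|\inr{(\hS-\Sigma)u,u}|\le16\eps_k\inr{Q_{t_k}u,u}\qquad\text{for all }k\in\mathcal K,\ u\in\R^d .
\end{equation}
Fix $t\ge0$. Let $k'$ be the smallest power of $2$ with $k'\ge k_0$ and $k'>2\rho(t)$, and put $k=\min\{k',m\}$. Then $k\in\mathcal K$ and $k\le4(n+\rho(t))$.

We claim that $t_k\le t$. This is trivial if $k=m$, so assume that $k=k'<m$. Each $\ell\le m'$ with $\mu_\ell\ge t$ contributes at least $1/2$ to $\rho(t)$, so there are fewer than $k$ such indices. Thus $\mu_\ell<t$ for $k\le\ell\le m'$, and
\[
t_k^2\le\frac{2t^2}k\sum_{k\le\ell\le m'}\frac{\mu_\ell^2}{\mu_\ell^2+t^2}\le\frac{2t^2\rho(t)}k\le t^2 .
\]
Hence $Q_{t_k}\preceq Q_t$, and the theorem follows from \eqref{eq:levelk}. \qed

\section{Estimation in an Arbitrary Direction}\label{sec:dir}
The link between $D(u)$ and the family $(Q_t)_{t\ge0}$ is the following lemma. Its proof is in the Appendix.

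\begin{lemma}\label{lem:mix}
For every $u\in S^{d-1}$ there are finitely many numbers $r_j\ge0$ and weights $\nu_j>0$ with $\sum_j\nu_j=1$ such that
\[
\sum_j\nu_j\rho(r_j)\le4D(u)\quad\text{and}\quad\inr{G^{-1}u,u}\le4\sigma_*^2(u),\qquad\text{where }G=\sum_j\nu_jQ_{r_j}^{-1}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
If $m=1$ or $n>m$, take $\hS=0$. In both cases
\[
\min\{n,N\}+D(u)\ge m\ge2^{-23}\kappa^{-4}N,
\]
because $D(u)\ge1$, and so \eqref{eq:main} holds.

Otherwise let $\hS$ be the estimator of Theorem \ref{thm:scales}, and assume that the event of that theorem holds. Write $\Delta=\hS-\Sigma$. Fix $u\in S^{d-1}$, take $r_j,\nu_j,G$ from Lemma \ref{lem:mix}, and set
\[
u_j=\nu_jQ_{r_j}^{-1}G^{-1}u,\qquad b_j=\inr{Q_{r_j}u_j,u_j}^{1/2},\qquad
\alpha_j=2^{14}\kappa^2\sqrt{\frac{n+\rho(r_j)}N}.
\]
Then $u=\sum_ju_j$, and
\[
\sum_j\frac{b_j^2}{\nu_j}=\sum_j\nu_j\inr{Q_{r_j}^{-1}G^{-1}u,G^{-1}u}=\inr{G^{-1}u,u}\le4\sigma_*^2(u).
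\]
If $r_j\le r_k$ then $Q_{r_j}\preceq Q_{r_k}$, and Theorem \ref{thm:scales} with $t=r_j$ gives $|\inr{\Delta u_j,u_k}|\le\alpha_jb_jb_k$. By symmetry, $|\inr{\Delta u_j,u_k}|\le(\alpha_j+\alpha_k)b_jb_k$ for all $j,k$. Summing, and applying the Cauchy--Schwarz inequality to each factor,
\begin{align*}
|\inr{\Delta u,u}|&\le2\Big(\sum_j\alpha_jb_j\Big)\Big(\sum_kb_k\Big)
\le2\Big(\sum_j\nu_j\alpha_j^2\Big)^{1/2}\sum_j\frac{b_j^2}{\nu_j}\\
&\le2^{17}\kappa^2\sigma_*^2(u)\sqrt{\frac{n+4D(u)}N}.
\end{align*}
Since $n\le m\le N$, this is \eqref{eq:main}. \qed

\subsection{Properties of the Local Dimension}
\begin{lemma}\label{lem:reg}
The right-hand side of \eqref{eq:main} is a $2^{11}$-regular function of $(\Sigma,u)$.
\end{lemma}

\begin{proof}
Rotation invariance is clear. Let $\frac18M\preceq M(\Sigma')\preceq8M$, and denote the objects associated with $\Sigma'$ by a tilde. Take $r_j,\nu_j$ from Lemma \ref{lem:mix} for $(\Sigma,u)$, and let $g(s)=\sum_j\nu_js^2/(s^2+r_j^2)$. Then $g\in\F$, and $\widetilde\mu_\ell\le8\mu_\ell$ implies that
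\[
\sum_{\ell\le m'}g(\widetilde\mu_\ell)\le64\sum_{\ell\le m'}g(\mu_\ell)=64\sum_j\nu_j\rho(r_j)\le2^8D(u).
\]
Inversion reverses the order of positive definite matrices. Hence $\widetilde Q_t\preceq8Q_t$ for all $t$, and $\widetilde G^{-1}\preceq8G^{-1}$. As $\widetilde G^{-1}=\widetilde M\,g(\widetilde M)^{-1}$,
\[
\sum_i\frac{\widetilde p_i}{g(\widetilde\mu_i)}=\frac{\inr{\widetilde G^{-1}u,u}}{\widetilde\sigma_*^2(u)}\le\frac{32\sigma_*^2(u)}{\sigma_*^2(u)/8}=2^8 .
\]
Thus $\widetilde D(u)\le2^{16}D(u)$. Since also $\widetilde\sigma_*^2(u)\le8\sigma_*^2(u)$, the claim follows.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:D}.} Every $f\in\F$ satisfies
\begin{equation}\label{eq:quasi}
f(\mu_\ell)\ge f(\mu_i)\min\{1,\mu_\ell/\mu_i\}^2 .
\end{equation}
Note also that $\sum_ip_i/\mu_i=1/\sigma_*^2(u)$.

(1) The choice $f=1$ gives $D(u)\le m'$, and \eqref{eq:quasi} with $\ell=1$ gives $D(u)\ge1$. If $\tau>0$ then $m'=m$ and $\min\{1,\mu_\ell/\mu_i\}\ge\tau/\mu_i$. By \eqref{eq:quasi} and Jensen's inequality, $D(u)\ge m\tau^2\sum_ip_i/\mu_i^2\ge m\tau^2/\sigma_*^4(u)$.

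(2) For $f(s)=\min\{1,s/\sigma_*^2(u)\}$ we have $\sum_ip_i/f(\mu_i)\le\sum_ip_i(1+\sigma_*^2(u)/\mu_i)=2$.

(3) For $f(s)=\min\{1,s/\mu_k\}^2$ we have $\sum_ip_i/f(\mu_i)=1$. The reverse inequality for $u=v_k$ is \eqref{eq:quasi} with $i=k$. \qed

\vskip0.3cm
\noindent\textbf{Proof of Corollary \ref{cor}.} We have $\sum_{r<\ell\le m'}\mu_\ell\le\sum_{r<\ell\le m}\lambda_\ell+m\tau=T_r$. By Proposition \ref{prop:D}(2), $\sigma_*^2(u)D(u)\le2r\sigma_*^2(u)+2T_r$. So the error in direction $u$ is at most
\[
C\kappa^2\Big(\sigma_*^2(u)\sqrt{\frac{n+r}N}+\sigma_*(u)\sqrt{\frac{T_r}N}\Big).
\]
Now \eqref{eq:cor1} follows from $\sigma_*^2(u)=\sigma^2(u)+\tau$, $\tau\le T_r/m\le C(\kappa)T_r/N$ and $n+r\le2N$. By Proposition \ref{prop:D}(3),
\[
\sigma_*^2(v_1)\sqrt{D(v_1)}=\Big(\sum_{\ell\le m'}\mu_\ell^2\Big)^{1/2}\le\|\Sigma\|_{HS}+\tau\sqrt m,
\]
which gives \eqref{eq:cor2}. \qed

\section*{Appendix}
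Here we prove Lemma \ref{lem:mix}. The argument is the classical one showing that a quasi-concave function is equivalent to a concave function; see \cite[Section 5.4]{BL}.

\begin{proof}
The product in Definition \ref{def:D} does not change when $f$ is multiplied by a constant. So there is $f_0\in\F$ with $\sum_ip_i/f_0(\mu_i)=1$ and $\sum_{\ell\le m'}f_0(\mu_\ell)\le2D(u)$. The function $f=\min\{f_0,1\}$ belongs to $\F$, and
\[
\sum_{\ell\le m'}f(\mu_\ell)\le2D(u),\qquad\sum_i\frac{p_i}{f(\mu_i)}\le2 .
\]
For $y\ge0$ let
\[
h(y)=\min\Big\{1,\ \min_{i\le d}f(\mu_i)\Big(1+\frac y{\mu_i^2}\Big)\Big\}.
\]
By \eqref{eq:quasi}, $f(\mu_i)\le h(\mu_i^2)\le2f(\mu_i)$ for all $i$. The function $h$ is positive, non-decreasing, concave and piecewise linear, and it equals $1$ for large $y$. Therefore
\[
h(y)=\nu_0+\sum_{j\ge1}\nu_j\min\{1,y/r_j^2\},
\]
where $\nu_0=h(0)$, the $r_j^2$ are the points at which the slope of $h$ drops, and $\nu_j/r_j^2$ are the sizes of the drops. Letting $y\to\infty$ shows that $\sum_{j\ge0}\nu_j=1$.

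Put $r_0=0$ and $g(s)=\sum_{j\ge0}\nu_js^2/(s^2+r_j^2)$. Then $h(s^2)/2\le g(s)\le h(s^2)$, so that $f(\mu_i)/2\le g(\mu_i)\le2f(\mu_i)$ for all $i$. Since $G=g(M)M^{-1}$,
\[
\sum_j\nu_j\rho(r_j)=\sum_{\ell\le m'}g(\mu_\ell)\le4D(u),\qquad
\inr{G^{-1}u,u}=\sigma_*^2(u)\sum_i\frac{p_i}{g(\mu_i)}\le4\sigma_*^2(u).\qedhere
\]
\end{proof}

\end{document}
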